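\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[Ground states of the Allen--Cahn equation in the ball]{Uniqueness of ground states of the Allen--Cahn equation in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caju, Gaspar, Guaraco and Matthiesen proved that the ground state of $\e^2\Delta u-W'(u)=0$ on $S^N$ is odd and unique up to rotations, and they predicted oddness for the Neumann problem in the ball $B^N$. We prove oddness, uniqueness and nondegeneracy in $B^N$, over the whole range of $\e$, when $N=2$ and when $N$ is large. In the finitely many remaining dimensions we prove the same for $\e$ outside a compact interval. We also classify all solutions between the first two bifurcation values, on spheres and balls of every dimension.
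\end{abstract}

\maketitle

\section{Introduction}

We consider the Allen--Cahn equation
\begin{equation}\label{AC}
\begin{cases}\e^2\Delta u-W'(u)=0&\quad\text{in }\Omega,\\ \partial_\nu u=0&\quad\text{on }\partial\Omega,\end{cases}
\qquad W(u)=\frac{(1-u^2)^2}{4},
\end{equation}
where $\Omega$ is the unit ball $B^N\subset\R^N$ or the unit sphere $S^N$, and $N\geq2$. The associated energy is
\[
E_\e(u)=\int_\Omega\e\frac{|\nabla u|^2}{2}+\frac{W(u)}{\e}.
\]
On these domains only the constants $\pm1$ are stable solutions \cite{CH,Matano,FSV}. As in \cite{CGGM}, a \textit{ground state} is an unstable solution of least energy.

Caju, Gaspar, Guaraco and Matthiesen \cite{CGGM} showed that ground states exist and are mountain pass solutions of Morse index one. On $S^N$ they identified them completely: a nonconstant ground state is odd, vanishes exactly on an equator, and is unique up to rotations. In $B^N$ they obtained foliated Schwarz symmetry. They expected oddness there as well \cite[Remark 6.7]{CGGM}, and left this question open together with the corresponding energy gap. The reason for the difference is that, after symmetrization, the nodal set on the sphere is a single orbit of the symmetry group. In the ball it is generated by an unknown curve, which could cross the equatorial disc.

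Later work on the sphere has identified the next energy level for small $\e$; see Hiesmayr \cite{Hiesmayr} and Chen \cite{Chen}. For the ball, the closest work we know is that of Miyamoto \cite{Mi1,Mi2}. He studied the branch of odd solutions in the disc and showed that it has no secondary bifurcation, so the nondegeneracy of this branch for $N=2$ is essentially due to him. This does not identify the ground states, which might lie on a different component of the solution set. With Dirichlet conditions, the nodal solutions in a ball were classified near the bifurcation value in \cite{BSPTW}. See \cite{CLSV,PW} for related symmetry questions, and \cite{ACPY} for the global behavior of branches on closed manifolds.

Our approach is to compare a ground state $u$ with its flipped copy $v(x',z)=-u(x',-z)$. In any dimension, each nodal domain of $u-v$ has to meet the equatorial disc. When $N=2$, we show that it also has to meet the axis and the boundary, by applying the sliding method \cite{BN} inside the nodal domain, once with rotations and once with translations. There is no room in the plane for two such domains of opposite signs.

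When $N\geq3$ the argument with rotations is not available, and we analyze $u$ near the equator of $\partial B^N$ instead. The point is to do this with estimates that \textit{do not depend on $N$}. Since nonconstant solutions only exist for $\e\lesssim N^{-1/2}$, a theorem for small $\e$ which is uniform in $N$ covers every $\e$ in high dimensions.

\section{Main Results}

Let $0<\lambda_1<\lambda_2$ be the first two distinct positive (Neumann) eigenvalues of $-\Delta$ on $\Omega$, and put $\e_k=\lambda_k^{-1/2}$. For $\e\geq\e_1$ all solutions are constant, and the ground state is $0$. For $\e<\e_1$ and each unit vector $e$, there is exactly one solution $U_e$ which is odd under the reflection $\sigma_e$ across $e^\perp$ and positive on $\{x\cdot e>0\}$; see Section~\ref{sec:pre}. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $\e_0>0$, independent of $N$, with the following property. Let $\Omega=B^N$ and $\e\in(0,\e_1)$, and assume one of the conditions
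\begin{enumerate}
\item[(a)] $N=2$,
\item[(b)] $\e\leq\e_0$,
\item[(c)] $\e\geq\e_2$.
\end{enumerate}
Then the ground states of \eqref{AC} are exactly the functions $U_e$, $e\in S^{N-1}$. The kernel of the linearized operator at $U_e$ has dimension $N-1$ and is generated by rotations.
\end{theorem}

We will see that $\e_2\leq(2N)^{-1/2}$. Hence (b) and (c) cover all values of $\e$ as soon as $N\geq N_0:=1/(2\e_0^2)$.

\begin{corollary}\label{alleps}
Let $N=2$ or $N\geq N_0$. For every $\e\in(0,\e_1)$, the ground state in $B^N$ is unique up to rotations, it is odd, and its nodal set is a flat equatorial disc.
\end{corollary}

We also obtain the energy gap. Let $a_\e$ be the energy of the ground states, and $b_\e$ the infimum of the critical values of $E_\e$ larger than $a_\e$.

\begin{corollary}\label{gap}
Under the hypotheses of Theorem \ref{main}, $b_\e>a_\e$.
\end{corollary}

In the range (c) no assumption on the energy is needed. The next theorem was proved for $\Omega=S^3$ and $\e\in(\e_2,\e_1)$ in \cite[Theorem 2.11]{CGGM}, by means of the classification of the subgroups of $\mathrm{SO}(4)$.

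\begin{theorem}\label{bif}
Let $\Omega=S^N$ or $\Omega=B^N$, with $N\geq2$, and let $\e\in[\e_2,\e_1)$. The solutions of \eqref{AC} are $0$, $\pm1$ and the functions $U_e$.
\end{theorem}

\begin{remark*}
We do not settle the case of $B^N$ with $3\leq N<N_0$ and $\e_0<\e<\e_2$. The constant $\e_0$ comes from a compactness argument and is not explicit.
\end{remark*}

\noindent\textbf{Organization.} In Section~\ref{sec:pre} we reduce Theorem~\ref{main} and Corollary~\ref{gap} to the nonexistence of a function that we call a defect. Theorem~\ref{bif} and case (c) are proved in Section~\ref{sec:bif}, case (a) in Section~\ref{sec:disc}, and case (b) in Sections~\ref{sec:est} and~\ref{sec:small}.

\subsection*{Notation}
From now on we dilate $\Omega$ by $R=1/\e$. The equation becomes $\Delta u=W'(u)$, with energy $E(u)=\int\frac12|\nabla u|^2+W(u)$. In the ball we write:

\medskip
\begin{tabular}{ll}
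$B$, $D$ & the ball $B_R(0)\subset\R^N$ and the disc $\overline B\cap\{x_N=0\}$,\\
$x=(x',z)$ & a point of $\R^{N-1}\times\R$, with $\rho=|x'|$ and $r=|x|$,\\
$\alpha$ & the latitude, so that $\rho=r\cos\alpha$ and $z=r\sin\alpha$,\\
$L_u$, $Q_u$ & the Neumann operator $-\Delta+W''(u)$ and its quadratic form,\\
$H$ & the heteroclinic solution $H(t)=\tanh(t/\sqrt2)$.
\end{tabular}
\medskip

\noindent A function is \textit{axially symmetric} if it depends only on $(\rho,z)$. A \textit{nodal domain} of $w$ is a connected component of $\{w\neq0\}$ in the closed ball.

\section{Monotonicity of ground states and defects}\label{sec:pre}

\subsection{Preliminary results}
In this subsection $\Omega$ is the ball or the sphere. Solutions other than $\pm1$ satisfy $|u|<1$ and are unstable. Put
\[
V(a,b)=a^2+ab+b^2-1,
\]
so that $W'(a)-W'(b)=V(a,b)(a-b)$ and $V(a,a)=W''(a)$. If $u$ and $v$ are solutions, then $u\mp v$ is annihilated by $-\Delta+V(u,\pm v)$.

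We will use Picone's inequality on balls, half-balls and hemispheres $G$. Suppose that $p>0$ solves $-\Delta p+Vp=0$ in $G$, with $V$ bounded, and that $p>0$ and $\partial_\nu p=0$ on a possibly empty open part $\Gamma$ of $\partial G$. Then
\begin{equation}\label{picone}
\int_G|\nabla\phi|^2+V\phi^2\geq\int_Gp^2|\nabla(\phi/p)|^2
\end{equation}
for all $\phi\in W^{1,2}(G)$ vanishing on $\partial G\setminus\Gamma$. This is an identity if $\phi$ vanishes near $\partial G\setminus\Gamma$, and it follows in general by density and Fatou's lemma. In particular, let $u,v$ be solutions with $u+v>0$ on $\Omega_e=\overline\Omega\cap\{x\cdot e>0\}$. Since $V(u,v)-V(u,-v)=2uv$, we get
\begin{equation}\label{half}
\int_{\Omega_e}|\nabla\phi|^2+V(u,v)\phi^2\geq2\int_{\Omega_e}uv\,\phi^2\qquad\text{if $\phi=0$ on $e^\perp$.}
\end{equation}

\begin{lemma}\label{spec}
The eigenfunctions for $\lambda_1$ are the multiples of $J(|x|)\,x\cdot e$, where $J>0$ is a fixed function and $e$ is a unit vector. Moreover $\lambda_2\geq2N$.
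\end{lemma}

\begin{proof}
On the sphere this is classical. In the unit ball, consider an eigenfunction $h(r)Y$, with $Y$ a spherical harmonic of degree $\ell$. If $\ell\geq2$, its eigenvalue is at least $\ell(\ell+N-2)\geq2N$. If $h$ has a zero in $(0,1]$, its eigenvalue is at least the first Dirichlet eigenvalue, which is at least $2N$ because $-\Delta(1-r^2)\geq2N(1-r^2)$. This leaves the constants and the lowest eigenfunctions with $\ell=1$. Testing with $x_1$ shows that the latter have eigenvalue less than $N+2\leq2N$.
\end{proof}

If $u$ is a nonconstant solution with mean $\bar u$, testing the equation with $u-\bar u$ gives $\int|\nabla u|^2<\int(u-\bar u)^2$, so $\e<\e_1$. Conversely, if $\e<\e_1$, a minimizer of $E$ among $\sigma_e$-odd functions is nonzero and can be taken positive on $\Omega_e$. This is $U_e$. Its uniqueness, which is of the type proved in \cite{BO}, follows from \eqref{half} with $\phi$ the difference of two such solutions. Since $E(u)=E(0)-\frac14\int u^4$ for every solution, ground states are nonconstant when $\e<\e_1$.

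The next lemma is known; compare \cite{Matano,Hiesmayr}.

\begin{lemma}\label{frankel}
If $v\leq u$ are solutions different from $\pm1$, then $u=v$.
\end{lemma}

\begin{proof}
Otherwise $v<u$ on $\overline\Omega$. A minimizer of $E$ on $\{v\leq\phi\leq u\}$ is a solution, by the variational method of sub- and supersolutions. It is neither $u$ nor $v$, since these are unstable and their first eigenfunctions are positive. So it lies strictly between them, and it is stable. But the only stable solutions are $\pm1$.
\end{proof}

\subsection{Ground states in the ball}
Let $\Omega=B$ and $\e<\e_1$. We use the following facts from \cite[Theorems 2.1, 2.3 and 2.7]{CGGM}, in the case of their hypothesis (A1): \textit{ground states exist, they have Morse index one, and after a rotation they are axially symmetric with $\partial_\alpha u\geq0$.} We always normalize ground states in this way.

\begin{lemma}\label{mono}
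A ground state $u$ has the following properties.
\begin{enumerate}
\item $\partial_\alpha u>0$ on $\overline B\cap\{\rho>0\}$.
\item Let $e\perp e_N$ and let $\phi$ be $\sigma_e$-odd. Then $Q_u(\phi)\geq0$, with equality only for multiples of $X_eu:=(x\cdot e)\partial_zu-z\,\partial_eu$.
\item $\partial_zu>0$ in $B$.
\item $|\nabla u|\leq2$ and $E(u)\leq|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u$ is radial. Then $\partial_1u$ vanishes on $\partial B$, satisfies $Q_u(\partial_1u)=0$, and is orthogonal to the first eigenfunction. As the index is one, $\partial_1u\in\ker L_u$. Thus $u'(R)=u''(R)=0$, and $u$ is constant by ODE uniqueness. So $u$ is not radial. The function $X_eu=(x\cdot e)\rho^{-1}\partial_\alpha u$ is then a nonzero element of $\ker L_u$ which is nonnegative on $\Omega_e$. It is positive there by the strong maximum principle and Hopf's lemma. This proves (1), and (2) follows from \eqref{picone}.

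On $\partial B$ we have $\partial_\nu|\nabla u|^2=-2|\nabla u|^2/R$, so
\[
\sum_{i=1}^NQ_u(\partial_iu)=-\frac1R\int_{\partial B}|\nabla u|^2<0 .
\]
By (2), $\psi=\partial_zu$ satisfies $Q_u(\psi)<0$. Hence $Q_u\geq0$ on the $Q_u$-orthogonal complement of $\psi$. On $\partial B$ we have $\psi=R^{-1}\cos\alpha\,\partial_\alpha u\geq0$, so the negative part $\psi^-$ vanishes there, and $Q_u(\psi,\psi^-)=Q_u(\psi^-)=0$. By the Cauchy--Schwarz inequality on that complement, $\psi^-\in\ker L_u$. It is therefore orthogonal to the positive first eigenfunction, and must vanish. The strong maximum principle gives (3).

The function $P=|\nabla u|^2+2u^2$ satisfies $\Delta P\geq2|\nabla u|^2-1$ and $\partial_\nu P=-2|\nabla u|^2/R$. So $|\nabla u|^2\leq1/2$ at a maximum point of $P$, and $P\leq5/2$. Finally, $E(u)\leq E(U_{e_N})\leq E(H(z))\leq|D|\int_\R H'^2\leq|D|$.
\end{proof}

\subsection{Defects}
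Given a ground state $u$, we write
\[
v(x',z)=-u(x',-z).
\]
This is again a normalized ground state. By Lemma \ref{mono}(1), $u+v>0$ on $\overline B\cap\{z>0\}$.

\begin{definition}
If $u\neq v$, the \textit{defect} of $u$ is $w=u-v$. If $u=v$, a \textit{defect} of $u$ is any nonzero $w\in\ker L_u$ which is axially symmetric and even in $z$.
\end{definition}

In both cases $w$ is axially symmetric, even in $z$, and
\begin{equation}\label{weq}
-\Delta w+V(u,v)w=0\ \text{ in }B,\qquad\partial_\nu w=0\ \text{ on }\partial B.
\end{equation}
Note also that $-w$ is a defect of $v$.

\begin{lemma}\label{reduction}
If no ground state has a defect, then the conclusions of Theorem \ref{main} and Corollary \ref{gap} hold.
\end{lemma}

\begin{proof}
A normalized ground state satisfies $u=v$, so $u=U_{e_N}$. Let $\mathcal K$ be the $L^2$-orthogonal complement in $\ker L_u$ of the $(N-1)$-dimensional space spanned by the $X_eu$. It is invariant under $\sigma_{e_N}$ and under each $\sigma_e$ with $e\perp e_N$. By \eqref{half} and Lemma \ref{mono}(2), it contains no nonzero function which is odd under one of these reflections. So its elements are even under all of them. A nonzero element would be a defect, and hence $\mathcal K=0$.

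For the gap we argue as in \cite{CGGM}. Suppose that $u_k$ are solutions with $E(u_k)>E(u)$ and $E(u_k)\to E(u)$. A subsequence converges smoothly to a ground state. After rotations, we may assume that $u$ is an $L^2$-closest ground state to each $u_k$. Then $u_k-u\perp\ker L_u$, while $(u_k-u)/\|u_k-u\|_{L^2}$ subconverges to a unit vector of $\ker L_u$. This is a contradiction.
\end{proof}

\begin{lemma}\label{equator}
Every nodal domain of a defect $w$ meets $D$, and $w$ takes both signs on $D$.
\end{lemma}

\begin{proof}
Suppose that a nodal domain $G$ misses $D$, say $G\subset\{z>0\}$. Testing \eqref{weq} with $w\mathbf 1_G$ and using \eqref{half} gives $\int_Guv\,w^2\leq0$. Given $x\in G$, decrease $\alpha$ with $r$ fixed until the first point outside $G$. At that point $z\geq0$ and $u=v$, so $u=v\geq0$ there. By Lemma \ref{mono}(1), $u(x)>0$ and $v(x)>0$. This contradicts the integral inequality.

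It remains to see that $w$ changes sign. If $u\neq v$ this is Lemma \ref{frankel}. If $u=v$, it holds because $w$ is orthogonal to the first eigenfunction of $L_u$.
\end{proof}

\section{Solutions between the first two bifurcation values}\label{sec:bif}

Here $\Omega$ is the ball or the sphere, and $\e\in[\e_2,\e_1)$.

\begin{lemma}\label{onesign}
Let $u,v$ be solutions, with $u$ nonconstant, and let $w$ be a Neumann solution of $-\Delta w+V(u,v)w=0$.
\begin{enumerate}
\item If $w(-x)=w(x)$, then $w$ does not change sign.
\item If $w$ is $\sigma_e$-odd, then $w$ does not change sign in $\Omega_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u$ is analytic, $V(u,v)>-1$ almost everywhere. If (1) fails, testing with $w^+$ and $w^-$ shows that $\int|\nabla\phi|^2<\int\phi^2$ for all nonzero $\phi$ in their two-dimensional span. Choose such a $\phi$ with mean zero. Being even, it is also orthogonal to the eigenspace of $\lambda_1$. Thus $\int|\nabla\phi|^2\geq\e^2\lambda_2\int\phi^2\geq\int\phi^2$, a contradiction. For (2), use the odd extensions of $w^\pm|_{\Omega_e}$, and choose $\phi$ orthogonal to the $\sigma_e$-odd eigenfunction of Lemma \ref{spec}.
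\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Lemmas \ref{equator} and \ref{onesign}(1) there are no defects, so Lemma \ref{reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bif}]
Let $u$ be a nonconstant solution. By Lemma \ref{onesign}(1), the solutions $u(x)$ and $-u(-x)$ are ordered. By Lemma \ref{frankel}, $u(-x)=-u(x)$.

Let $\xi=\int_\Omega u(x)\,x$. For every unit vector $e$, the function $w_e=u-u\circ\sigma_e$ does not change sign in $\Omega_e$, and
\[
\int_{\Omega_e}w_e\;x\cdot e=\xi\cdot e .
\]
So $u=u\circ\sigma_e$ whenever $e\perp\xi$. If $\xi=0$, then $u$ is both even and odd, which is impossible. Otherwise $u$ is invariant under all isometries fixing $e=\xi/|\xi|$, and in particular under $-\sigma_e$. Hence $u$ is $\sigma_e$-odd, and $2u=w_e\geq0$ on $\Omega_e$. It follows that $u=U_e$.
\end{proof}

\section{The case of the disc}\label{sec:disc}

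In this section $N=2$, and $\e<\e_1$ is arbitrary.

\begin{lemma}\label{sliding}
Every nodal domain $G$ of a defect $w$ meets both the axis $\{x_1=0\}$ and the circle $\partial B$.
\end{lemma}

\begin{proof}
If $G$ misses the axis, we may assume that $G\subset\{x_1>0\}$, and we let $\Phi_t$ be the rotation $\alpha\mapsto\alpha+t$. The \textit{orbits} are then the closed half-circles $\{r=\text{const},\ x_1\geq0\}$. If instead $G$ misses $\partial B$, we let $\Phi_t(x)=x+te_2$, and the orbits are the closed vertical chords. In both cases the endpoints of an orbit lie outside $G$. By Lemma \ref{mono}, $u$ and $v$ increase strictly along orbits.

Suppose first that $u=v$. Then $Q_u(w\mathbf 1_G)=0$. Apply \eqref{picone} with $p=\partial_\alpha u$ on the half-disc, or with $p=\partial_zu$ on $B$. We find that $w\mathbf 1_G$ is a multiple of $p$ there. So $w$ does not change sign, contrary to Lemma \ref{equator}.

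Now let $u\neq v$, and assume without loss of generality that $u>v$ on $G$. For $x\in G$, let $x^+$ be the first point of its forward orbit which is not in $G$. Then
\[
v(x)<u(x)<u(x^+)=v(x^+).
\]
Hence there is a unique point $\Phi_{\tau(x)}(x)$ of the orbit at which $v$ takes the value $u(x)$. This point lies in $G$, and $\tau(x)>0$. By uniqueness, $\tau$ is continuous on $G$.

\begin{claim*}
If $x_n\in G$ and $x_n\to x\notin G$, then $\tau(x_n)\to0$.
\end{claim*}

Indeed, $u(x)=v(x)$. If $\tau$ is a limit point of $\tau(x_n)$, then $\Phi_\tau(x)$ lies on the orbit of $x$ and $v(\Phi_\tau(x))=v(x)$. This forces $\tau=0$, unless $\Phi$ is the rotation and $x=0$. In that case $\nabla u(0)=\nabla v(0)$ is a positive multiple of $e_2$. Expanding $u(x_n)=v(\Phi_{\tau(x_n)}(x_n))$ to first order gives $\sin(\alpha_n+\tau(x_n))-\sin\alpha_n\to0$. Both angles lie in $[-\pi/2,\pi/2]$, so the claim follows.

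Consequently $\tau$ attains a positive maximum $\tau_*$ in $G$. Near a maximum point we have $v\circ\Phi_{\tau_*}\geq u$, with equality at the point. Both functions solve the equation, and in the case of rotations both satisfy the Neumann condition. By the strong maximum principle and Hopf's lemma, they agree near that point. So $\{\tau=\tau_*\}$ is open and closed in $G$, and $\tau\equiv\tau_*$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $w$ is a defect. Consider the quarter disc $T=\overline B\cap\{x_1\geq0,\ x_2\geq0\}$, which has three sides. The map $x\mapsto(|x_1|,|x_2|)$ preserves $w$. It therefore sends a positive and a negative nodal domain to disjoint, connected, relatively open sets $G_+,G_-\subset T$. By Lemmas \ref{equator} and \ref{sliding}, each of them meets all three sides.

Being relatively open and connected, $G_+$ contains a tripod: three arcs, disjoint except for a common initial point, which run through the interior of $T$ and end at interior points of the three sides. By the Jordan curve theorem the tripod divides $T$ into three pieces, each of which meets only two sides. The set $G_-$ lies in one of these pieces, which is a contradiction. We conclude by Lemma \ref{reduction}.
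\end{proof}

\section{Estimates independent of the dimension}\label{sec:est}

We prove case (b) by contradiction. If no $\e_0$ works, Lemma \ref{reduction} provides dimensions $N_j$, radii $R_j\to\infty$, and ground states $u_j$ with defects $w_j$. By cases (a) and (c) and Lemma \ref{spec}, we have $N_j\geq3$ and $R_j^2\geq2N_j$. We drop the index $j$ and pass to subsequences freely. Limits and $o(1)$ refer to $j\to\infty$, and $C$ denotes absolute constants. We may assume
\[
N/R\to\kappa\in[0,\infty],\qquad N/R^2\to\gamma\in[0,1/2].
\]
Note that $\gamma=0$ if $\kappa<\infty$. In the coordinates $s=R-r$ and $y=R\alpha$, the Laplacian of axially symmetric functions is
\[
\Delta=\partial_s^2-\frac{N-1}{r}\partial_s+\frac{R^2}{r^2}\Big(\partial_y^2-\frac{N-2}{R}\tan\frac yR\;\partial_y\Big).
\]
The volume element is a constant multiple of $d\mu\,dm$, where
\[
d\mu=NR^{-N}r^{N-1}dr,\qquad dm=\cos^{N-2}(y/R)\,dy .
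\]
Here $\mu$ is a probability measure, and the density of $m$ tends to $e^{-\gamma y^2/2}$ in $C^1_{\rm loc}$. The area element of $\partial B$ is $\omega\,dm$, where $\omega=|\partial D|$.

By Lemma \ref{mono}, the boundary values $u|_{s=0}$ converge locally uniformly to a nondecreasing Lipschitz function $g(y)$. Those of $v$ converge to $\tilde g(y)=-g(-y)$. The goal of this section is the following.

\begin{proposition}\label{profile}
The function $g$ solves $g''-\gamma yg'=W'(g)$, and $g(\pm\infty)=\pm1$. If $\gamma=0$, then $g=H$ and $\sup_B(|u-H(z)|+|v-H(z)|)\to0$.
\end{proposition}

\subsection{The limit at the equator}
Let $\Pi$ be the closed half-plane $\{(s,y):s\geq0\}$.

\begin{lemma}\label{limit}
The function $g$ solves $g''-\gamma yg'=W'(g)$. Either $g\equiv1$, or $g\equiv-1$, or $g(\pm\infty)=\pm1$. If $\kappa<\infty$, then $u\to g(y)$ in $C^2_{\rm loc}(\Pi)$, and the bounded Neumann solutions of $\phi_{ss}-\kappa\phi_s+\phi_{yy}=W''(g)\phi$ in $\Pi$ form a space of dimension at most one.
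\end{lemma}

\begin{proof}
Apply Lemma \ref{mono}(2) to $\phi\,x_i/\rho$ and sum over $i<N$. For axially symmetric $\phi\in W^{1,2}(B)$ with $\phi/\rho\in L^2$, we obtain
\begin{equation}\label{stab}
Q_u(\phi)+(N-2)\int_B\frac{\phi^2}{\rho^2}\geq0.
\end{equation}

\noindent\textbf{Case $\kappa<\infty$.} By elliptic estimates in the variables $(s,y)$, $u$ converges in $C^2_{\rm loc}(\Pi)$ to a Neumann solution $u_\infty$ of $u_{ss}-\kappa u_s+u_{yy}=W'(u)$ with bounded gradient. By \eqref{stab}, the form
\[
Q_\infty(\phi)=\int_\Pi\big(|\nabla\phi|^2+W''(u_\infty)\phi^2\big)e^{-\kappa s}
\]
is nonnegative on Lipschitz functions with compact support in $\Pi$. We use the Liouville argument of \cite{BCN,GG}. Let $\phi$ be a bounded solution of the linearized equation with $\phi\phi_s=0$ on $\partial\Pi$, and let $\chi_k$ be logarithmic cutoffs exhausting the plane. Then
\[
Q_\infty(\chi_k|\phi|)=\int_\Pi\phi^2|\nabla\chi_k|^2e^{-\kappa s}\to0 .
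\]
By the Cauchy--Schwarz inequality for $Q_\infty$, $|\phi|$ is a weak Neumann solution of the linearized equation. By the strong maximum principle and Hopf's lemma, either $\phi\equiv0$ or $\phi$ has no zeros in $\Pi$. This gives the bound on the dimension. Applied to $\phi=\partial_su_\infty$, it gives $u_\infty=g(y)$. Finally $g\not\equiv0$, since otherwise $Q_\infty$ would be negative on a widely spread cutoff.

\smallskip
\noindent\textbf{Case $\kappa=\infty$.} Both $\mu$ and $(R/r)^2\mu$ have mass tending to $1$, and their first moments in $s$ are $O(R/N)=o(1)$. Test the equation with $\chi(y)$, where $\chi\in C_c^\infty(\R)$, and move the $y$-derivative from $u$ to the other factors. Since $|u_s|\leq2$, the limit is the weak form of the ODE for $g$. Similarly, \eqref{stab} gives
\[
\int_\R\big(\chi'^2+(\gamma+W''(g))\chi^2\big)e^{-\gamma y^2/2}\geq0 .
\]
As $\gamma\leq1/2$, widely spread cutoffs again exclude $g\equiv0$.

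\smallskip
Finally, let $g$ be nonconstant. If $\gamma=0$, it is a translate of $H$. If $\gamma>0$, then
\[
g'(y)e^{-\gamma y^2/2}=-\int_y^\infty W'(g(t))e^{-\gamma t^2/2}\,dt .
\]
If $g(+\infty)\leq0$, this gives $g'\leq0$. If $0<g(+\infty)<1$, it gives $g'\geq c/y$ for some $c>0$ and large $y$. Both are impossible, so $g(+\infty)=1$. In the same way $g(-\infty)=-1$.
\end{proof}

\subsection{The polar region}
We must rule out interfaces which run close to $\partial B$. Such interfaces do occur for other solutions \cite{MNW}, so we use Lemma \ref{mono}(2) once more.

\begin{lemma}\label{tail}
If $g(+\infty)=1$, then $W(u)=o(\min\{1,N/R\})$ uniformly on $\partial B\cap\{z\geq R/6\}$.
\end{lemma}

\begin{proof}
For $\kappa>0$ this follows from monotonicity, so let $\kappa=0$. Write $E=E(u)$. Lemma \ref{mono}(4) and Pohozaev's identity give
\begin{equation}\label{poh}
NE\leq2R\omega,\qquad\int_{\partial B}\tfrac12|\nabla u|^2+W(u)=\frac1R\int_B\tfrac{N-2}2|\nabla u|^2+NW(u)\leq2\omega .
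\end{equation}
On axially symmetric functions, the form
\[
S(\phi,\chi)=\sum_{i<N}Q_u(x_i\phi,x_i\chi)=\int_B\rho^2\big(\nabla\phi\cdot\nabla\chi+W''(u)\phi\chi\big)+\operatorname{div}(\phi\chi\,x')
\]
is nonnegative. The function $Z=x\cdot\nabla u$ vanishes on $\partial B$ and satisfies $-\Delta Z+W''(u)Z=-2W'(u)$. Integrating by parts,
\begin{equation}\label{SZ}
S(Z,\chi)=R\int_{\partial B}\rho^2u_{rr}\chi-2\int_B\rho^2W'(u)\chi+2\int_BZ\big(x'\cdot\nabla\chi+(N-1)\chi\big).
\end{equation}
Taking $\chi=Z$ and using $W'(u)Z=x\cdot\nabla W(u)$, we get
\[
S(Z,Z)\leq2(N+2)\int_B\rho^2W(u)+(N-1)\int_BZ^2\leq CNR^2E .
\]

Next we use a truncation of the kind employed in \cite{HT}. For $\eta\in(0,1/2)$, let $\zeta$ be the continuous odd function which equals $t-1$ on $[1-\eta,1]$ and is linear on $[-1+\eta,1-\eta]$. Then
\[
\zeta'\geq-2\eta,\qquad\zeta^2\leq2\zeta W',\qquad\zeta^2\leq4W,\qquad\text{and}\quad\zeta W'\geq W\ \text{ on }[1-\eta,1].
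\]
Let $\chi=\zeta(u)$. The equation gives $\int_B\zeta'(u)|\nabla u|^2+\chi W'(u)=0$, and hence
\[
\int_{\{|u|>1-\eta\}}|\nabla u|^2+\int_B\chi W'(u)\leq4\eta E .
\]
So $\|\chi\|_{W^{1,2}}^2\leq C\eta E$ and, since $N\leq R^2$, $S(\chi,\chi)\leq CR^2\eta E$. By Cauchy--Schwarz and $W'^2\leq4W$, the left side and the two volume integrals in \eqref{SZ} are bounded by $CNR^2E\sqrt\eta\leq CR^3\omega\sqrt\eta$. On $\partial B$ we have $u_{rr}=W'(u)-\Delta_{\partial B}u$. Therefore
\[
\int_{\partial B}\cos^2\alpha\,\big(\chi W'(u)+\zeta'(u)|\nabla u|^2\big)+\chi\,\nabla(\cos^2\alpha)\cdot\nabla u\leq C\omega\sqrt\eta .
\]
Using \eqref{poh}, the properties of $\zeta$ and $|\nabla\cos^2\alpha|\leq1/R$ on $\partial B$, we arrive at
\[
\int_{\{y\,:\,u(0,y)\geq1-\eta\}}W(u(0,y))\cos^N(y/R)\,dy\leq C\big(\sqrt\eta+1/R\big).
\]
Let $y_1=R/(6\sqrt N)$, which tends to infinity. For large $j$, on $[y_1/2,y_1]$ we have $u(0,y)\geq1-\eta$ and $\cos^N(y/R)\geq1/2$. Moreover $W(u(0,y))$ is nonincreasing for $y\geq y_1/2$. Since $\eta$ is arbitrary, $W(u(0,y))=o(1/y_1)=o(\sqrt N/R)$ for all $y\geq y_1$. This includes the points with $z\geq R/6$.
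\end{proof}

\begin{lemma}\label{cap}
If $g(+\infty)=1$, then $u\to1$ uniformly on $B\cap\{z\geq2R/5\}$.
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $k$, equal to $1$ on $(-\infty,-1/2]$ and to $-1$ on $[1/2,\infty)$. Fix a small $\vartheta>0$, let $b=\vartheta\min\{1,N/R\}$, and define $h_*\in(1/2,1)$ by $W(h_*)=b$. The solution of
\[
h'=\sqrt{2(W(h)+bk(h))},\qquad h(0)=-1,
\]
reaches $h_*$, with zero derivative, at a time $\ell\leq C/\sqrt b=o(R)$. For this bound, note that $W(h)-b\geq\sqrt b\,(h_*-h)$ on $[1/2,h_*]$. Extend $h$ by constants outside $[0,\ell]$.

Put $d(x)=|x+3Re_N|$ and $f_t=h(d-t)$. In $B$ we have $\Delta d\geq N/(8R)\geq b/(8\vartheta)$. Where $-1<f_t<h_*$, it follows that
\[
\Delta f_t-W'(f_t)\geq b\Big(k'(h)+\frac{h'}{8\vartheta}\Big)\geq0
\]
if $\vartheta$ is small, because $h'$ is bounded below by an absolute constant where $k'(h)\neq0$. Since $W'(h_*)<0$, $f_t$ is a $C^{1,1}$ subsolution on $\{f_t>-1\}$.

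Let $t\geq10R/3$. On $\partial B$ we have $d^2=10R^2+6Rz$, so boundary points with $f_t>-1$ satisfy $z>R/6$. By Lemma \ref{tail}, $f_t<u$ on $\partial B$ for large $j$. Also $f_{4R}\equiv-1<u$. As $t$ decreases, the strong maximum principle excludes a first interior contact. So $f_{10R/3}<u$ in $B$. If $z\geq2R/5$, then $d-10R/3\geq R/15\geq\ell$, and hence $u>h_*$. To finish, let $\vartheta\to0$.
\end{proof}

\subsection{A sign-changing supersolution}
Fix $A>0$ so large that $\theta(z)=\cosh z-AH'(z)$ is negative wherever $W''(H)\leq1$, and
\[
-\theta''+\big(W''(H)-\tfrac1{16}\big)\theta=\big(3H^2-\tfrac{33}{16}\big)\cosh z+\tfrac A{16}H'\geq\tfrac12\cosh z .
\]
Let $\delta=1/(4+4A)$. Fix $K$ such that $\theta>0$ for $|z|\geq K$ and $1-H(K)\leq\delta/3$. Let $I(\rho)$ be the radial solution of $\Delta I=I/16$ in $\R^{N-1}$ with $I(0)=1$. The Riccati equation for $I'/I$ shows that $0\leq I'/I\leq1/4$, whatever the dimension. For $|t|\leq R/2$, define
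\[
\Theta_t(x)=\frac{I(\rho)}{I(\rho_t)}\,\theta(z-t),\qquad\rho_t=\sqrt{R^2-t^2}.
\]
Since $|\theta|\leq(1+A)\cosh z$,
\begin{equation}\label{super}
(-\Delta+V)\Theta_t>0\quad\text{at every point where}\quad|V-W''(H(z-t))|\leq\delta .
\end{equation}
We have $\rho\leq\rho_t+2|z-t|$ in $B$ and $|\rho-\rho_t|\leq2|z-t|$ on $\partial B$. Hence
\begin{equation}\label{size}
\begin{gathered}
\Theta_t\geq-C\ \text{ in }B,\qquad|\Theta_t|\leq C\ \text{ in }B\cap\{|z-t|\leq K\},\\
\Theta_t\geq e^{-|z-t|/2}\,\theta(z-t)\ \text{ on }\partial B\cap\{|z-t|\geq K\}.
\end{gathered}
\end{equation}
The last lower bound tends to infinity with $|z-t|$.

\begin{lemma}\label{flat}
If $g\geq H(\cdot-t_0)$ for some $t_0\in\R$, then $u\geq H(z-t_0)-o(1)$ uniformly in $B$.
\end{lemma}

\begin{proof}
The inequality holds on $\partial B$, by local convergence, monotonicity and $u>-1$. Fix $t_1>t_0$ and then a small $\eta>0$. For $t\in[t_1,R/2]$ put
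\[
F_t=u-H(z-t)+\eta\min\{\Theta_t,1\},\qquad V_t=V(u,H(z-t)).
\]
By \eqref{size}, $\Theta_t\geq1$ on $\partial B$ outside a band $\{|z-t|\leq C\}$. Inside this band, $H(z-t_0)-H(z-t)$ has a positive lower bound depending only on $t_1-t_0$. So $F_t>0$ on $\partial B$ for all such $t$, if $\eta$ is small and $j$ is large.

\begin{claim*}
At an interior minimum of $F_t$ where $|u-H(z-t)|\leq\delta/3$, we have $V_tF_t>0$.
\end{claim*}

Indeed, $|V_t-W''(H(z-t))|\leq\delta$ at that point. Let $\Theta^*$ be whichever of $\Theta_t$ and $1$ is smaller there. The smooth function $F^*=u-H(z-t)+\eta\Theta^*$ has a minimum at the same point, with the same value. There,
\[
V_tF_t\geq(-\Delta+V_t)F^*=\eta(-\Delta+V_t)\Theta^*>0 .
\]
The last step is \eqref{super} if $\Theta^*=\Theta_t$. If $\Theta^*=1$, it holds because $\theta>0$ implies $W''(H)>1$. This proves the claim.

Consider first $t=R/2$. By Lemma \ref{cap}, $u\geq1-o(1)$ on $\{z\geq t-K\}$, so $F_t>0$ on $\{|z-t|\leq K\}$. A nonpositive minimum of $F_t$ would thus occur where $|z-t|>K$, and $u<H(z-t)$ there. At such a point either $-1<u<H(z-t)\leq-H(K)$, or $1-o(1)\leq u<H(z-t)<1$. In both cases $|u-H(z-t)|\leq\delta/3$ and $V_t>0$, contradicting the claim. So $F_{R/2}>0$.

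Now decrease $t$. At a first zero minimum of $F_t$ we would have $|u-H(z-t)|\leq C\eta$, again contradicting the claim. Hence $F_{t_1}>0$, and $u\geq H(z-t_1)-\eta$. Let $\eta\to0$ and then $t_1\to t_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
The function $u$ vanishes somewhere on $D$. This is clear if $u=v$. Otherwise it follows from Lemma \ref{equator}, since $w=2u$ on $D$. By Lemma \ref{flat}, we therefore cannot have $g\geq H(\cdot-t_0)$ with $t_0<0$. The same applies to $v$ and $\tilde g$. This excludes the constants $\pm1$ in Lemma \ref{limit}, and for $\gamma=0$ it excludes every translate of $H$ other than $H$. When $g=H$, Lemma \ref{flat} bounds both $u$ and $v$ from below by $H(z)-o(1)$. By the definition of $v$, the matching upper bounds follow.
\end{proof}

\section{The case of small $\e$}\label{sec:small}

We keep the setting of Section \ref{sec:est}, and show that the defects $w$ cannot exist.

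\subsection{The case $\kappa<\infty$}
Let $M=\max|w|$. If $u\neq v$, then $M\to0$ by Proposition \ref{profile}. If $u=v$, we scale $w$ so that $M\to0$. By \eqref{weq}, elliptic estimates and Lemma \ref{limit},
\begin{equation}\label{wlimit}
w/M\to cH'(y)\quad\text{in }C^1_{\rm loc}(\Pi)
\end{equation}
for some $c\in\R$. Replacing $(u,w)$ by $(v,-w)$ if necessary, we assume $c\geq0$.

Let $B'=B_{R-1}(0)$. On $\overline{B'}$ define
\[
w_\tau=\begin{cases}u(\cdot+\tau e_N)-v,\quad0\leq\tau\leq\tau_0,&\text{if }u\neq v,\\ w+\tau\,\partial_zu,\quad\tau\geq0,&\text{if }u=v,\end{cases}
\]
where $\tau_0\in(0,1)$ is a small absolute constant. These functions increase with $\tau$, and $w\leq w_\tau\leq w+2\tau$. They solve equations $-\Delta w_\tau+V_\tau w_\tau=0$. By Proposition \ref{profile}, $|V_\tau-W''(H(z))|\leq\delta$ for large $j$.

\begin{claim*}
Let $\tau\geq0$ and $\eta>0$ both be $o(1)$. For large $j$, if $w_\tau+\eta\Theta_0$ is positive on $\partial B'$, then it is positive in $B'$.
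\end{claim*}

\begin{proof}
For $\tau'\geq\tau$, the function $F=w_{\tau'}+\eta\Theta_0$ is positive on $\partial B'$. By \eqref{super}, $V_{\tau'}F>0$ at any interior minimum, so the minimum of $F$ is never zero. It is therefore enough to find one $\tau'\geq\tau$ for which $F>0$. If $u=v$, any large $\tau'$ works by Lemma \ref{mono}(3). If $u\neq v$, take $\tau'=\tau_0$. Then $F=H(z+\tau_0)-H(z)+o(1)>0$ on $\{|z|\leq K\}$. Elsewhere $V_{\tau_0}>0$, so a minimum attained there is positive as well.
\end{proof}

Fix a small $a>0$ and take $\eta=aM$. On $\partial B'$ we have $\rho\geq R-1-|z|$. Hence there is $K_a$, independent of $j$, such that $a\Theta_0>1$ on $\partial B'\cap\{|z|\geq K_a\}$. On this set $w_\tau+\eta\Theta_0>0$ for every $\tau$. The rest of $\partial B'$ corresponds to a bounded subset of $\Pi$. There we use \eqref{wlimit}, the convergence $\partial_zu\to H'$ and the inequality $\Theta_0\geq-AH'(z)$. For $\tau=bM$, with $b\geq0$ fixed, they give
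\[
(w_\tau+\eta\Theta_0)/M\geq(c+b-aA)H'(z)-o(1).
\]
So the claim applies whenever $c+b>aA$.

If $c>0$, take $b=0$ and $a<c/A$. Then $w>-\eta\Theta_0>0$ on $D\cap B'$, because $\theta(0)<0$. By \eqref{wlimit}, $w>0$ on $D\setminus B'$ too. This contradicts Lemma \ref{equator}.

If $c=0$, take $b=2aA$. Then $w\geq-2\tau-\eta\Theta_0\geq-CaM$ on $B'\cap\{|z|\leq K\}$. The same holds for the defect $-w$ of $v$. On $(\overline B\setminus B')\cap\{|z|\leq K\}$ we have $|w|=o(M)$ by \eqref{wlimit}. So $|w|\leq M/2$ on $\{|z|\leq K\}$ if $a$ is small. But $V(u,v)>0$ on $\{|z|\geq K\}$, so the maximum principle and Hopf's lemma prevent $|w|$ from attaining its maximum there. This is again a contradiction.

\subsection{The case $\kappa=\infty$}
Put $V_\infty=V(g,\tilde g)$ and
\[
q(\beta)=\int_0^\infty\big(\beta'^2+V_\infty\beta^2\big)e^{-\gamma y^2/2}\,dy,
\]
defined on the corresponding weighted space $W^{1,2}$. Picone's inequality holds on the half-line with this weight, with the same proof.

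\begin{lemma}\label{qpos}
If $\beta\not\equiv0$ and $\beta(0)=0$, then $q(\beta)>0$.
\end{lemma}

\begin{proof}
The function $g$ is analytic and nonconstant, hence strictly increasing. So $g+\tilde g>0$ on $(0,\infty)$. As in \eqref{half},
\begin{equation}\label{half1}
q(\beta)\geq2\int_0^\infty g\tilde g\,\beta^2e^{-\gamma y^2/2}\,dy\qquad\text{whenever }\beta(0)=0.
\end{equation}
This proves the lemma if $g=\tilde g$. Otherwise $\gamma>0$, and $p=g-\tilde g$ is a nonzero, bounded, Lipschitz solution of $p''-\gamma yp'=V_\infty p$ with $p'(0)=0$. In particular $p(0)\neq0$. If $p(y_1)=0$ for some $y_1>0$, then $g$ and $\tilde g$ are positive on $[y_1,\infty)$, while $q(p\mathbf 1_{[y_1,\infty)})=0$. This contradicts \eqref{half1}. So $p$ has no zeros on $[0,\infty)$, and Picone's inequality for $|p|$ gives $q(\beta)>0$.
\end{proof}

Let $\phi_\pm$ be the positive and negative parts of $w$, normalized in $L^2(d\mu\,dm)$. Both are nonzero by Lemma \ref{equator}. Testing \eqref{weq} and using $r\leq R$, we get
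\begin{equation}\label{test}
\iint(\partial_s\phi_\pm)^2+(\partial_y\phi_\pm)^2+V(u,v)\phi_\pm^2\;d\mu\,dm\leq0 .
\end{equation}
In particular $\iint(\partial_s\phi_\pm)^2\leq1$. For a function $f(r)$ with $f(R)=0$, the identity $N\int f^2r^{N-1}dr=-2\int ff'r^Ndr$ gives $\int f^2d\mu\leq4(R/N)^2\int f'^2d\mu$. Therefore the radial averages $\beta_\pm(y)=\int\phi_\pm\,d\mu$ satisfy
\[
\iint(\phi_\pm-\beta_\pm)^2\,d\mu\,dm\leq4R^2/N^2\to0 .
\]
The boundary values of $u$ and $v$ are monotone and $g(\pm\infty)=\pm1$, so they converge uniformly in $y$. Since $|u_s|,|v_s|\leq2$ and $\int s\,d\mu\to0$, it follows that $\int V(u,v)\,d\mu\to V_\infty$ uniformly. From \eqref{test}, Jensen's inequality and $\phi_+\phi_-=0$ we obtain
\[
\int\beta_\pm'^2+V_\infty\beta_\pm^2\;dm\leq o(1),\qquad\int\beta_\pm^2\,dm\to1,\qquad\int\beta_+\beta_-\,dm\to0 .
\]
Thus $\beta_\pm$ converge, locally uniformly and weakly in $W^{1,2}_{\rm loc}$, to even nonnegative functions $\bar\beta_\pm$ in the weighted space, and $\bar\beta_+\bar\beta_-=0$. Outside a compact interval we have $V_\infty\geq1$. Hence neither limit vanishes identically, and $q(\bar\beta_\pm)\leq0$ by lower semicontinuity. One of the two limits vanishes at $y=0$, which contradicts Lemma \ref{qpos}.

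\medskip
Both cases are impossible. So there is $\e_0>0$ such that no ground state has a defect when $\e\leq\e_0$, in any dimension. By Lemma \ref{reduction}, this completes the proofs of Theorem \ref{main} and of Corollaries \ref{alleps} and \ref{gap}.\qed

\end{document}
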